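\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{assumptions}[theo]{Hypotheses}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Per}{Per}

\title{A short proof of the sharp interface limit\\ for domain formation in membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coupling between the composition and the curvature of a biomembrane leads to a Cahn--Hilliard energy with a negative nonlocal term. Fonseca, Hayrapetyan, Leoni, and Zwicknagl showed that near the onset of instability this energy $\Gamma$-converges to a multiple of the perimeter.

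We give a short, self-contained proof. The energy is written as the minimum of a local first order functional over an auxiliary vector field. In this form one integration by parts controls the negative term, and recovery sequences need no correction at the boundary. The potential need not be differentiable, and the admissible range of the parameter is explicit and independent of the domain.
\end{abstract}

\section{Introduction}

The lipids and cholesterol in a cell membrane can segregate into small domains known as rafts. Komura, Shimokawa, and Andelman \cite{KSA}, building on \cite{SA}, explained this through a coupling between the composition $\phi$ and the height $h$ of a nearly flat membrane. Their free energy is
\[
\int_D\Big(f(\phi)+\frac b2|\nabla\phi|^2+\frac\sigma2|\nabla h|^2+\frac\kappa2(\Delta h)^2+\Lambda\phi\Delta h\Big)dx .
\]
Eliminating $h$ and rescaling the sample $D$ to unit size (see the Appendix of \cite{FHLZ}) gives
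\begin{equation}\label{Fstar}
\cF^*_\eps[u]:=\frac1\eps\int_\Omega\Big(W(u)-u^2+(1-q)\eps^2|\nabla u|^2+u({\bf 1}-\eps^2\Delta)^{-1}u\Big)dx .
\end{equation}
Here $W$ is a double-well potential, $\eps$ is the ratio of $\sqrt{\kappa/\sigma}$ to the size of $D$, $q:=1-b\sigma/\Lambda^2$, and the inverse is taken with Neumann conditions. As soon as $q>0$, the quadratic part of \eqref{Fstar} is negative on long waves.

Fonseca, Hayrapetyan, Leoni, and Zwicknagl \cite{FHLZ} proved that for small $q>0$ the $\Gamma$-limit is nevertheless a positive multiple of the perimeter, so that no fine pattern forms. They pass to a third order functional and combine the nonlinear interpolation theorem of \cite{CDFL} with an elliptic estimate up to the boundary. Their lower bound then uses two slicing propositions and an inductive choice of radii and subsequences. The Neumann condition is a further obstacle in the upper bound. A general strategy for building it into recovery sequences was later developed by Ginster, Hayrapetyan, Pe\v si\'c, and Zwicknagl \cite{GHPZ} (see also \cite{Pesic}).

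Our proof replaces these tools with three observations.
\begin{enumerate}
\item The energy has a local, first order form (Proposition \ref{dual}):
\[
\cF^*_\eps[u]=\min_J\frac1\eps\int_\Omega\Big(W(u)+|J-\eps\nabla u|^2+(\eps\dv J)^2-q\eps^2|\nabla u|^2\Big)dx,
\]
where $J$ ranges over vector fields with zero normal trace. For an upper bound we may use any compactly supported $J$, while $u$ is free at the boundary.
\item In this form the negative term is controlled by testing $J$ against $u$ minus a mollified truncation of $u$ (Proposition \ref{key}). The computation allows a weight. It therefore gives both compactness and the positivity of the limiting energy measure on all of $\overline\Omega$.
\item Comparing with the cell problem on every cube of a concentric family, and integrating in the side length, gives a closed inequality for the limiting measure (Proposition \ref{average}). No layer, radius, or diagonal sequence has to be selected.
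\end{enumerate}

One point in the statement needs care. In \cite{FHLZ} the set $\Omega$ is of class $C^2$, and the functions $({\bf 1}-\eps^2\Delta)^{-1}u$ with $u\in W^{1,2}(\Omega)$ are taken to lie in $W^{3,2}(\Omega)$. This is true for $C^{2,1}$ boundaries, but not for all $C^2$ boundaries. We prove the theorem for every $C^2$ domain, with the functional defined on exactly this class of functions. The Appendix shows that this reading is necessary: on some $C^2$ domains there is no recovery sequence in $W^{3,2}(\Omega)$. The proof of the theorem does not use the Appendix.

\section{Preliminaries, Notation, and Statement of Results}

Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded open set of class $C^2$. For $\Gamma$-convergence we refer to \cite{DM}.

\begin{assumptions}\label{hyp}
The function $W:\R\to\R$ is continuous, and there are $c_w,K_w>0$ such that
\[
c_w(|s|-1)^2\le W(s)\le K_w(|s|-1)^2\qquad\text{for all }s\in\R .
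\]
\end{assumptions}

The potentials of \cite{FHLZ} are included. The lower bound is assumed there, and the upper bound follows from $W(\pm1)=W'(\pm1)=0$ and the boundedness of $W''$.

Let $\cJ$ be the space of fields $J\in L^2(\Omega;\R^d)$ with $\dv J\in L^2(\Omega)$ and zero normal trace, that is,
\begin{equation}\label{ibp}
\int_\Omega\dv(fJ)\,dx=0\qquad\text{for all }f\in W^{1,2}(\Omega).
\end{equation}
Set
\[
\cD:=\{v\in W^{1,2}(\Omega):\ \nabla v\in\cJ,\ \Delta v\in W^{1,2}(\Omega)\}.
\]
By the Lax--Milgram lemma, ${\bf 1}-\eps^2\Delta$ maps $\cD$ bijectively onto $W^{1,2}(\Omega)$. As in \cite{FHLZ}, define
\[
\cF_\eps[v;A]:=\int_A\Big(\frac1\eps W(v-\eps^2\Delta v)-q\eps|\nabla v|^2+(1-2q)\eps^3(\Delta v)^2+(1-q)\eps^5|\nabla\Delta v|^2\Big)dx .
\]
We put $\cF_\eps[v]:=\cF_\eps[v;\Omega]$ for $v\in\cD$, and $\cF_\eps[v]:=+\infty$ for all other $v\in L^2(\Omega)$.

\begin{definition}
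Let $Q:=(-\frac12,\frac12)^d$. Let $\cA$ be the set of $w\in W^{3,2}_{loc}(\R^d)$ that are $1$-periodic in $x_1,\dots,x_{d-1}$ and equal $\pm1$ near $\{x_d=\mp\frac12\}$. Set
\[
m_d:=\inf\{\cF_\eps[w;Q]:\ 0<\eps\le1,\ w\in\cA\}.
\]
For $v\in BV(\Omega;\{-1,1\})$ let $\cF[v]:=m_d\Per_\Omega(\{v=1\})$, and let $\cF[v]:=+\infty$ for all other $v\in L^2(\Omega)$.
\end{definition}

The following two results correspond to Theorems 2.8 and 2.9 of \cite{FHLZ}. They hold with the threshold
\[
\bar q:=44^{-4}\min\{1,c_w\},
\]
which we have not tried to optimize. Negative values of $q$ are allowed.

\begin{theo}\label{comp}
(Compactness) Let $W$ satisfy Hypotheses \ref{hyp}, let $q<\bar q$, and let $\eps_n\to0^+$. If $\sup_n\cF_{\eps_n}[v_n]<\infty$, then $\eps_n^2\Delta v_n\to0$ in $L^2(\Omega)$, and a subsequence of $\{v_n\}$ converges in $L^2(\Omega)$ to some $v\in BV(\Omega;\{-1,1\})$.
\end{theo}

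\begin{theo}\label{main}
Let $W$ satisfy Hypotheses \ref{hyp} and let $q<\bar q$. Then $0<m_d<\infty$, and the following hold for every $v\in L^2(\Omega)$ and every sequence $\eps_n\to0^+$.
\begin{enumerate}
\item Liminf Inequality: if $v_n\to v$ in $L^2(\Omega)$, then $\liminf_n\cF_{\eps_n}[v_n]\ge\cF[v]$.
\item Limsup Inequality: there are $v_n\in\cD$ with $v_n\to v$ in $L^2(\Omega)$ and $\limsup_n\cF_{\eps_n}[v_n]\le\cF[v]$.
\end{enumerate}
\end{theo}

\begin{remark}
The class $\cD$ contains every $v\in W^{3,2}(\Omega)$ with $\partial v/\partial n=0$ on $\partial\Omega$. Hence compactness and the Liminf Inequality hold exactly as stated in \cite{FHLZ}. So does the Limsup Inequality whenever $\cD\subset W^{3,2}(\Omega)$, in particular when $\Omega$ is of class $C^{2,1}$ (see \cite[Sections 2.4 and 2.5]{Gr}). For every $C^2$ domain, both theorems carry over to $\cF^*_\eps$ on $W^{1,2}(\Omega)$, by Proposition \ref{dual} and \eqref{small} below.
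\end{remark}

The local approximation of \eqref{Fstar} was treated in \cite{CDFL,CSZ}, and higher order analogues in \cite{BDT}. These papers rest on nonlinear interpolation inequalities, whose role is played here by Proposition \ref{key}. The closest antecedents of its proof are the estimates of the nonlocal term by the perimeter in sharp interface models \cite{BKM,MW}, and by the Modica--Mortola energy on the torus \cite{GPZ}. We also use the truncation idea of Modica and Mortola \cite{Mo}, De Giorgi's averaging over cut-off functions \cite{DG}, and the blow-up method of Fonseca and M\"uller \cite{FM}. The comparison functions in Sections \ref{secav} and \ref{secsup} are modelled on those of \cite{CDFL,FHLZ}. No result of these papers is assumed.

We now rewrite the energy. For a function $u$ and a vector field $J$ set
\[
a_\eps(u,J):=\frac1\eps\Big(W(u)+|J-\eps\nabla u|^2+(\eps\dv J)^2\Big),\qquad
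e_\eps(u,J):=a_\eps(u,J)-q\eps|\nabla u|^2,
\]
and write $e_\eps[v]:=e_\eps(v-\eps^2\Delta v,\eps\nabla v)$. The next statement is an instance of the classical complementary energy principle (see \cite{PS}).

\begin{proposition}\label{dual}
If $w\in\cA$, then $\cF_\eps[w;Q]=\int_Qe_\eps[w]\,dx$. If $v\in\cD$ and $u=v-\eps^2\Delta v$, then
\[
\cF^*_\eps[u]=\cF_\eps[v]=\int_\Omega e_\eps[v]\,dx=\min_{J\in\cJ}\int_\Omega e_\eps(u,J)\,dx .
\]
\end{proposition}

\begin{proof}
Let $J_0:=\eps\nabla v$. Then
\begin{equation}\label{J0}
\eps\dv J_0=\eps^2\Delta v=v-u,\qquad J_0-\eps\nabla u=\eps^3\nabla\Delta v=\eps\nabla(v-u).
\end{equation}
Expanding $|\nabla u|^2$ shows that $e_\eps[v]$ equals the integrand of $\cF_\eps$ plus $2q\eps^3\dv(\Delta v\nabla v)$. This divergence has integral zero, over $\Omega$ by \eqref{ibp} and over $Q$ for elements of $\cA$ by periodicity.

By \eqref{J0} and \eqref{ibp}, for every $J\in\cJ$,
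\[
\int_\Omega\big((J_0-\eps\nabla u)\cdot J+\eps^2\dv J_0\dv J\big)dx=\eps\int_\Omega\dv\big((v-u)J\big)dx=0 .
\]
So $J_0$ is a critical point, and hence a minimizer, of the convex functional $\int_\Omega e_\eps(u,\cdot)\,dx$. Taking $J=J_0$ in this identity and using \eqref{ibp} once more gives
\[
\int_\Omega\big(|J_0-\eps\nabla u|^2+(\eps\dv J_0)^2\big)dx=\int_\Omega(\eps\nabla u-J_0)\cdot\eps\nabla u\,dx=\int_\Omega\big(\eps^2|\nabla u|^2+u(v-u)\big)dx .
\]
This is the equality with $\cF^*_\eps[u]$.
\end{proof}

We close the section with the three standard facts that will be used. We write $Q_\nu(x_0,r)$ for an open cube of center $x_0$ and side $r$ with two faces normal to the unit vector $\nu$. When $r$ varies, the orientation of the cube is kept fixed.

\smallskip\noindent
(F1) \emph{Interior regularity} \cite[Section 8.3]{GT}. We have $\cD\subset W^{3,2}_{loc}(\Omega)$. For every compact $K\subset\Omega$ there is $C_K$ such that $\|\nabla^2v\|_{L^2(K)}\le C_K(\|\Delta v\|_{L^2(\Omega)}+\|v\|_{W^{1,2}(\Omega)})$ for all $v\in\cD$.

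\smallskip\noindent
(F2) \emph{Differentiation on the reduced boundary} \cite[Theorems 2.22 and 3.59, Corollary 2.23]{AFP}. Let $v\in BV(\Omega;\{-1,1\})$ and $E:=\{v=1\}$. Let $\xi$ be the restriction of $\cH^{d-1}$ to $\Omega\cap\partial^*E$, so that $\xi(\Omega)=\Per_\Omega(E)$. Let $\lambda\ge0$ be a finite Radon measure, and let $\frac{d\lambda}{d\xi}$ be the density of its absolutely continuous part. Then for $\xi$-a.e.\ $x_0$, with $\nu$ the outer normal to $E$ at $x_0$,
\[
\lim_{r\to0}\frac{\lambda(Q_\nu(x_0,r))}{r^{d-1}}=\frac{d\lambda}{d\xi}(x_0),\qquad
\lim_{r\to0}\frac1{r^d}\int_{Q_\nu(x_0,r)}\big|v+\sgn((x-x_0)\cdot\nu)\big|^2dx=0 .
\]

\noindent
(F3) \emph{Polyhedral approximation} \cite[Lemma 3.1]{Ba}. If $E$ has finite perimeter in $\Omega$, there are polyhedral sets $P_k\subset\R^d$ such that $\chi_{P_k}\to\chi_E$ in $L^1(\Omega)$, $\Per_\Omega(P_k)\to\Per_\Omega(E)$, and $\cH^{d-1}(\partial P_k\cap\partial\Omega)=0$.

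\section{Compactness}

Let $T(s):=\max\{-1,\min\{1,2s\}\}$. For $u\in W^{1,2}(\Omega)$ the truncation $g:=T(u)$ satisfies
\begin{equation}\label{trunc}
|g|\le1,\qquad|u-g|\le\big||u|-1\big|,\qquad|\nabla g|\le4\big||u|-1\big|\,|\nabla u|,
\end{equation}
as one sees by considering the sets $\{|u|<\frac12\}$ and $\{|u|\ge\frac12\}$.

We use the mollifier $\rho_\eps:=\eps^{-d}\rho(\cdot/\eps)$, where $\rho(y):=\prod_i\cos^2(\pi y_i/2)$ on $[-1,1]^d$ and $\rho:=0$ elsewhere. This choice only serves to make the constants independent of $d$. Since $\rho$ is a product of even probability densities, for every unit vector $\nu$ we have $\int(y\cdot\nu)^2\rho\le1$ and $\int_{\{\rho>0\}}(\partial_\nu\rho)^2/\rho=\pi^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{moll}
\int|y\cdot\nu|\rho\,dy\le1,\qquad\int|\partial_\nu\rho|\,dy\le\pi .
\end{equation}

\begin{proposition}\label{key}
Let $\theta\in C^1(\R^d)$ be positive. There is $\eps_1=\eps_1(\Omega,\theta)>0$ such that
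\[
\bar q\int_\Omega\theta\,\eps|\nabla u|^2dx\le\int_\Omega\theta\,a_\eps(u,J)\,dx
\]
for all $0<\eps<\eps_1$, $u\in W^{1,2}(\Omega)$, and $J\in\cJ$.
\end{proposition}

\begin{proof}
Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and the inner product of $L^2(\Omega,\theta\,dx)$. Define $X,Y\ge0$ by
\[
X:=\|\eps\nabla u\|,\qquad Y^2:=\big\||u|-1\big\|^2+\|J-\eps\nabla u\|^2+\|\eps\dv J\|^2 .
\]
By Hypotheses \ref{hyp} it suffices to show that $X\le44^2Y$. We may assume that $Y\le X$, and then $\|J\|\le2X$.

\smallskip\noindent\emph{Step 1.} Extend $g:=T(u)$ to a neighborhood of $\overline\Omega$ by reflection across $\partial\Omega$ along normals, and set $\bar g:=\rho_\eps*g$. We claim that
\begin{equation}\label{gbar}
\|g-\bar g\|^2+\|\eps\nabla\bar g\|^2\le64XY .
\end{equation}
Let $\Omega_\eps:=\Omega+[-\eps,\eps]^d$. The reflection is a $C^1$ diffeomorphism that fixes $\partial\Omega$ and has orthogonal differential there. Hence
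\[
\int_{\Omega_\eps}\theta|\nabla g|\,dx\le(2+o(1))\int_\Omega\theta|\nabla g|\,dx,
\]
where $o(1)\to0$ as $\eps\to0$, at a rate depending only on $\Omega$ and $\theta$. For a.e.\ $x\in\Omega$,
\[
|g-\bar g|(x)\le\eps\int_0^1\!\!\int\rho(y)\,|y\cdot\nabla g(x-t\eps y)|\,dy\,dt,\qquad|\nabla\bar g|\le\rho_\eps*|\nabla g| .
\]
Multiply by $\theta(x)\le(1+o(1))\theta(x-t\eps y)$, integrate over $\Omega$, and use Fubini's Theorem, \eqref{moll}, and \eqref{trunc}. For small $\eps$ we obtain
\[
\max\Big\{\int_\Omega\theta|g-\bar g|\,dx,\ \int_\Omega\theta|\eps\nabla\bar g|\,dx\Big\}\le3\eps\int_\Omega\theta|\nabla g|\,dx\le12XY .
\]
Since $|g|\le1$, we also have $|g-\bar g|\le2$ and, by \eqref{moll}, $|\eps\nabla\bar g|\le\pi$. As $12(2+\pi)<64$, the claim follows.

\smallskip\noindent\emph{Step 2.} By \eqref{trunc} and \eqref{gbar}, $\|u-\bar g\|\le Y+8\sqrt{XY}\le9\sqrt{XY}$. Take $\eps$ so small that $\eps|\nabla\theta|\le\theta$ in $\Omega$. Using \eqref{ibp} with $f=\eps\theta(u-\bar g)$, we get
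\begin{align*}
X^2&=\langle\eps\nabla u-J,\eps\nabla u\rangle+\langle J,\eps\nabla\bar g\rangle-\Big\langle u-\bar g,\ \eps\dv J+J\cdot\frac{\eps\nabla\theta}\theta\Big\rangle\\
&\le XY+2X\cdot8\sqrt{XY}+9\sqrt{XY}\cdot3X\le44X\sqrt{XY}.
\end{align*}
Therefore $X\le44^2Y$.
\end{proof}

From now on $q<\bar q$. Given $\eps_n\to0^+$ and $v_n\in\cD$, we write
\[
u_n:=v_n-\eps_n^2\Delta v_n,\qquad a_n:=a_{\eps_n}(u_n,\eps_n\nabla v_n),\qquad b_n:=\eps_n|\nabla u_n|^2,
\]
so that $e_{\eps_n}[v_n]=a_n-qb_n$. Proposition \ref{dual} and Proposition \ref{key} with $\theta=1$ give, for large $n$,
\begin{equation}\label{coer}
\int_\Omega(a_n+b_n)\,dx\le C\cF_{\eps_n}[v_n],
\end{equation}
where $C>0$ depends only on $q$ and $c_w$. In particular, by \eqref{J0}, if the energies are bounded then
\begin{equation}\label{small}
|u_n|-1,\quad\eps_n\nabla v_n,\quad\eps_n^2\Delta v_n=v_n-u_n,\quad\eps_n^3\nabla\Delta v_n\quad\text{tend to $0$ in }L^2(\Omega).
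\end{equation}

\begin{proof}[Proof of Theorem \ref{comp}]
Let $g_n:=T(u_n)$. By \eqref{trunc} and Young's inequality, $|g_n|\le1$ and $|\nabla g_n|\le C(a_n+b_n)$. By \eqref{coer} and compactness in $BV$, a subsequence of $\{g_n\}$ converges to some $v\in BV(\Omega)$ in $L^1(\Omega)$, and hence in $L^2(\Omega)$. By \eqref{trunc} and \eqref{small}, $u_n$ and $v_n$ have the same limit, and $|v|=1$ a.e.
\end{proof}

The same argument shows that whenever $v_n\to v$ in $L^2(\Omega)$,
\begin{equation}\label{BV}
|Dv|(\Omega)\le C\liminf_{n\to\infty}\cF_{\eps_n}[v_n].
\end{equation}

\section{An Averaging Proposition}\label{secav}

Here and in Section \ref{secinf} we use that $0<m_d<\infty$. This is shown in Section \ref{secsup}, which does not depend on these two sections.

\begin{proposition}\label{average}
Suppose that $\sup_n\cF_{\eps_n}[v_n]<\infty$, that $v_n\to v$ in $L^2(\Omega)$, and that $e_{\eps_n}[v_n]\,dx\rightharpoonup^*\lambda$ as measures. If the closure of $Q_\nu(x_0,r)$ lies in $\Omega$, then
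\[
\int_{r/2}^r\Big(m_dt^{d-1}-\lambda(Q_\nu(x_0,t))\Big)dt\le C\int_{Q_\nu(x_0,r)}\big|v+\sgn((x-x_0)\cdot\nu)\big|^2dx,
\]
where $C$ depends only on $d$, $q$, and $K_w$.
\end{proposition}

\begin{proof}
The density $e_\eps$ is invariant under rigid motions, so we may assume that $x_0=0$, that $\nu$ is the last coordinate vector, and that $Q_\nu(x_0,t)=Q_t:=tQ$. Write $\eps=\eps_n$ and $v_0(x):=-\sgn x_d$, and set
\[
M_n[f]:=|f-v_0|^2+\eps^2|\nabla f|^2+\eps^4|\nabla^2f|^2+\eps^6|\nabla\Delta f|^2 .
\]
Since $W(s)\le K_w|s-v_0|^2$, we have $\eps|e_\eps[f]|\le CM_n[f]$ for every $f$.

Fix a smooth function $\psi$ on $\R$ with $\psi(s)=-\sgn s$ for $|s|\ge1$, and let $\varphi_n(x):=\psi(x_d/\eps)$. Then $M_n[\varphi_n]\le C\chi_{\{|x_d|\le\eps\}}$. Together with \eqref{small} and (F1), this gives
\begin{equation}\label{Hn}
H_n:=M_n[v_n]+M_n[\varphi_n]\to|v-v_0|^2\quad\text{in }L^1(Q_r).
\end{equation}

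Let $\eps<r/4$ and $t\in(r/2,r)$. Choose $\eta\in C_c^\infty(Q_t;[0,1])$ with $\eta=1$ on $Q_{t-\eps}$ and $|\nabla^k\eta|\le C\eps^{-k}$ for $k\le3$, and put
\[
z:=\varphi_n+\eta(v_n-\varphi_n).
\]
The Leibniz rule gives $M_n[z]\le CH_n$. Near $\partial Q_t$ we have $z=\varphi_n$, so $z(t\,\cdot)$ extends from $Q$ to an element of $\cA$. By scaling and Proposition \ref{dual},
\[
m_dt^{d-1}\le t^{d-1}\cF_{\eps/t}[z(t\,\cdot);Q]=\int_{Q_t}e_\eps[z]\,dx\le\int_{Q_t}e_\eps[v_n]\,dx+\frac C\eps\int_{Q_t\setminus Q_{t-\eps}}H_n\,dx .
\]
Now integrate in $t$. A given point belongs to $Q_t\setminus Q_{t-\eps}$ only for $t$ in an interval of length $\eps$. Hence
\[
\int_{r/2}^rm_dt^{d-1}dt\le\int_\Omega\omega\,e_\eps[v_n]\,dx+C\int_{Q_r}H_n\,dx,\qquad\text{where }\ \omega(x):=\int_{r/2}^r\chi_{Q_t}(x)\,dt .
\]
The function $\omega$ belongs to $C_c(\Omega)$, and $\int\omega\,d\lambda=\int_{r/2}^r\lambda(Q_t)\,dt$. Letting $n\to\infty$ and using \eqref{Hn} gives the result.
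\end{proof}

\section{Proof of the Liminf Inequality}\label{secinf}

After passing to a subsequence, we may assume that $\cF_{\eps_n}[v_n]$ is bounded and converges to the lower limit. By Theorem \ref{comp}, $v\in BV(\Omega;\{-1,1\})$. By \eqref{coer}, along a further subsequence,
\[
a_n\,dx\rightharpoonup^*\alpha,\qquad b_n\,dx\rightharpoonup^*\beta\qquad\text{in }C(\overline\Omega)^* .
\]
Proposition \ref{key} yields $\bar q\int\theta\,d\beta\le\int\theta\,d\alpha$ for every positive $\theta\in C^1(\R^d)$. Thus $\bar q\beta\le\alpha$, and for some $c>0$ the limit $\lambda$ of $e_{\eps_n}[v_n]\,dx$ satisfies
\begin{equation}\label{pos}
\lambda=\alpha-q\beta\ge c(\alpha+\beta)\ge0\qquad\text{on }\overline\Omega .
\end{equation}

Let $\xi$ and $x_0$ be as in (F2). Divide the inequality of Proposition \ref{average} by $r^d$ and let $r\to0$. We find
\[
\frac{1-2^{-d}}d\Big(m_d-\frac{d\lambda}{d\xi}(x_0)\Big)\le0 .
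\]
Since $\lambda\ge0$, it follows that $\lambda\ge m_d\,\xi$. Therefore
\begin{equation}\label{liminf}
\lim_{n\to\infty}\cF_{\eps_n}[v_n]=\lambda(\overline\Omega)\ge m_d\Per_\Omega(\{v=1\})+\lambda(\partial\Omega)\ge\cF[v],
\end{equation}
which is the Liminf Inequality. \qed

\section{Proof of the Limsup Inequality}\label{secsup}

Let $\cF''[v]:=\inf\{\limsup_n\cF_{\eps_n}[v_n]:\ v_n\to v\text{ in }L^2(\Omega)\}$. This infimum is attained, and $\cF''$ is lower semicontinuous in $L^2(\Omega)$ (see \cite[Chapters 6 and 8]{DM}). It is enough to consider $v\in BV(\Omega;\{-1,1\})$.

Since $\cA$ is not empty, $m_d<\infty$. Fix a real number $m>m_d$, and choose $w\in\cA$ and $\eps_0\in(0,1]$ with $\cF_{\eps_0}[w;Q]<m$. We may take $w=\mp1$ on $\{\pm x_d\ge\frac12\}$. By Hypotheses \ref{hyp} the functional $\cF_{\eps_0}[\cdot\,;Q]$ is continuous on $W^{3,2}(Q)$, so after mollification we may also take $w$ smooth.

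\smallskip\noindent\emph{Step 1.} Let $v=2\chi_P-1$, where $P\subset\R^d$ is polyhedral and $\cH^{d-1}(\partial P\cap\partial\Omega)=0$. We show that $\cF''[v]\le m\Per_\Omega(P)$.

Given $\delta>0$, choose finitely many disjoint closed $(d-1)$-dimensional cubes $K_j\subset\Omega$, each in the relative interior of a face of $P$, such that
\[
\sum_j\cH^{d-1}(K_j)\ge\Per_\Omega(P)-\delta .
\]
Let $x_j\in K_j$, let $\nu_j$ be the outer normal to $P$ on $K_j$, and let $O_j$ be a rotation taking $\nu_j$ to the last coordinate vector. Choose $\zeta_j\in C_c^\infty(\Omega;[0,1])$ with disjoint supports, such that $\zeta_j=1$ near $K_j$ and $P$ coincides with the half-space $\{(x-x_j)\cdot\nu_j<0\}$ near the support of $\zeta_j$. For $\eps=\eps_n$ set $z_j(x):=w\big(\eps_0O_j(x-x_j)/\eps\big)$ and
\[
u_n:=\sum_j\zeta_j\,(z_j-\eps^2\Delta z_j)+\Big(1-\sum_j\zeta_j\Big)\,\rho_\eps*v,\qquad J_n:=\sum_j\zeta_j\,\eps\nabla z_j .
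\]
The field $J_n$ has compact support in $\Omega$, so it belongs to $\cJ$.

Let $L:=\max\{\sqrt d,1/\eps_0\}$ and $N_n:=\{x\in\Omega:\dist(x,\partial P)\le L\eps\}$. For large $n$ we have $u_n=v$ and $J_n=0$ outside $N_n$, so the energy density vanishes there. Once $\eps|\nabla\zeta_j|\le1$ for all $j$, the functions $u_n$, $\eps\nabla u_n$, $J_n$, and $\eps\dv J_n$ are bounded independently of $n$ and $\delta$. Hence $u_n\to v$ in $L^2(\Omega)$, and $|e_\eps(u_n,J_n)|\le C/\eps$ with $C$ independent of $n$ and $\delta$.

On the prism $\Pi_j:=\{x+t\nu_j:x\in K_j,\ |t|<L\eps\}\subset N_n$ we have $e_\eps(u_n,J_n)=e_\eps[z_j]$. By the periodicity of $w$ and Proposition \ref{dual},
\[
\int_{\Pi_j}e_\eps[z_j]\,dx\to\cF_{\eps_0}[w;Q]\,\cH^{d-1}(K_j)\le m\,\cH^{d-1}(K_j).
\]
Because $P$ is polyhedral and $\cH^{d-1}(\partial P\cap\partial\Omega)=0$, we have $|N_n|\le2L\eps(\Per_\Omega(P)+o(1))$. So the part of $N_n$ outside the prisms has measure at most $2L\eps(\delta+o(1))$.

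Now let $v_n:=({\bf 1}-\eps_n^2\Delta)^{-1}u_n\in\cD$. By the minimum property in Proposition \ref{dual},
\[
\limsup_{n\to\infty}\cF_{\eps_n}[v_n]\le\limsup_{n\to\infty}\int_\Omega e_{\eps_n}(u_n,J_n)\,dx\le m\Per_\Omega(P)+C\delta .
\]
By \eqref{small}, $v_n\to v$ in $L^2(\Omega)$. Letting $\delta\to0$ proves the claim.

\smallskip\noindent\emph{Step 2.} By (F3) and the lower semicontinuity of $\cF''$,
\[
\cF''[v]\le m\Per_\Omega(\{v=1\})\qquad\text{for all }v\in BV(\Omega;\{-1,1\})\text{ and all real }m>m_d .
\]
Take any $v$ of positive perimeter. Since $|Dv|(\Omega)=2\Per_\Omega(\{v=1\})$, comparison with \eqref{BV} gives $m\ge2/C$. Hence $m_d\ge2/C>0$. Letting $m\downarrow m_d$ yields $\cF''\le\cF$, and the proof of Theorem \ref{main} is complete. \qed

\section*{Appendix}

We show that on a general $C^2$ domain the class $\cD$ in the Limsup Inequality cannot be replaced by $\cD\cap W^{3,2}(\Omega)$. The use of a lacunary series to force Neumann functions to be constant on the boundary follows Costabel \cite{Co}, who works with $C^1$ domains and one derivative fewer.

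Let $d=2$ and, in polar coordinates,
\[
\Omega:=\{r<R(\vartheta)\},\qquad R(\vartheta):=2+\sum_{k\ge1}k^{-2}4^{-k}\cos(2^k\vartheta).
\]
The function $R''=-\sum_kk^{-2}\cos(2^k\vartheta)$ is continuous, so $\Omega$ is of class $C^2$. It does not belong to $W^{1/2,2}$ of the circle, because $\sum_k2^kk^{-4}=\infty$. A rotation by a dyadic multiple of $2\pi$ changes $R''$ only by a trigonometric polynomial, so $R''$ is not in $W^{1/2,2}$ on any arc. The same is then true of the curvature
\[
\varkappa=\frac{R^2+2R'^2-RR''}{(R^2+R'^2)^{3/2}} .
\]

\emph{Every $f\in W^{3,2}(\Omega)$ with $\partial f/\partial n=0$ is constant on $\partial\Omega$.} Let $\tau$ be the unit tangent. The trace of $\nabla^2f$ lies in $W^{1/2,2}(\partial\Omega)$, and $\partial_\tau f\in W^{1,2}(\partial\Omega)$. Differentiating $\nabla f\cdot n=0$ along the boundary gives
\[
\varkappa\,\partial_\tau f=-(\nabla^2f\,\tau)\cdot n\in W^{1/2,2}(\partial\Omega).
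\]
In one dimension, $W^{1,2}$ functions are continuous and are multipliers of $W^{1/2,2}$. If $\partial_\tau f$ were nonzero at some point, $\varkappa$ would therefore be in $W^{1/2,2}$ on an arc around it. Hence $\partial_\tau f=0$.

\emph{For $q<\bar q$, the function $v:=\sgn x_1$ has no recovery sequence in $W^{3,2}(\Omega)$.} Suppose that $\{v_n\}$ is one, and pass to a subsequence as in Section \ref{secinf}. By \eqref{liminf} and \eqref{pos}, $(\alpha+\beta)(\partial\Omega)=0$. From \eqref{J0} we have
\[
\eps_n|\nabla v_n|^2+\eps_n^{-1}(|v_n|-1)^2\le C(a_n+b_n),
\]
and so $|\nabla T(v_n)|\le C(a_n+b_n)$ by \eqref{trunc}. Moreover, $T(v_n)\to v$ in $L^1(\Omega)$. Let $U_\delta:=\{x\in\overline\Omega:\dist(x,\partial\Omega)\le\delta\}$. Apply the trace inequality in $BV$ to $T(v_n)-v$, multiplied by a cut-off function that equals $1$ on $\partial\Omega$ and vanishes in $\Omega\setminus U_\delta$. This gives
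\[
\limsup_{n\to\infty}\int_{\partial\Omega}|T(v_n)-v|\,d\cH^1\le C(\alpha+\beta)(U_\delta)+C|Dv|(\Omega\cap U_\delta),
\]
and the right-hand side tends to $0$ with $\delta$. But each $T(v_n)$ is constant on $\partial\Omega$, whereas the trace of $v$ is not. This is a contradiction.

\end{document}
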